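\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Permanent identities, row expansions, and linear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short self-contained proofs of the six permanent
identities conjectured by Sun, Luschny and Chen and established by Fu, Lin
and Sun. Among them are
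$$\per\left[\left\lfloor\frac{2j-k}{n}\right\rfloor\right]_{1\le j,k\le n}
=2(2^{n+1}-1)B_{n+1},$$
where $B_{n+1}$ is a Bernoulli number, and the evaluation of
$\per[\sgn(\cos\pi\frac{i+j}{n+1})]_{1\le i,j\le n}$ as a binomial sum of
Euler numbers. The two identities involving the floor function come from one
induction, and the four involving the sign function come from another. The
proofs use only the expansion of a permanent along a row and the generating
functions that define the numbers.
\end{abstract}

\maketitle

\section{Introduction}

Write $\fS_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$. A square
matrix $A=[a_{i,j}]_{1\le i,j\le n}$ has permanent
$$\per(A)=\sum_{\pi\in\fS_n}\prod_{i=1}^n a_{i,\pi(i)},$$
and the empty matrix has permanent $1$. Z.-W. Sun's study \cite{Sun} of the
arithmetic of permanents led to six conjectures, due to Sun, P. Luschny and
D. Chen, all of which were settled by Fu, Lin and Sun \cite{FLS}. Our purpose
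is to give simpler proofs of these six results.

The Bernoulli numbers $B_n$, the Genocchi numbers $G_n$ and the Euler numbers
$E_n$ have the generating functions
$$\frac{x}{e^x-1}=\sum_{n\ge0}B_n\frac{x^n}{n!},\quad
\frac{2x}{e^x+1}=\sum_{n\ge0}G_n\frac{x^n}{n!},\quad
\sec x+\tan x=\sum_{n\ge0}E_n\frac{x^n}{n!}.$$
Since
$\frac{2x}{e^x+1}=\frac{2x}{e^x-1}-\frac{4x}{e^{2x}-1}=x-x\tanh\frac x2$,
we have
\begin{equation}\label{eq:basic}
G_n=2(1-2^n)B_n,\qquad G_1=1,\qquad G_3=G_5=G_7=\cdots=0.
\end{equation}
As in \cite{FLS}, we define the median Genocchi numbers by
\begin{equation}\label{eq:H}
H_{2n-1}=(-1)^n\sum_{j=0}^{\lfloor(n-1)/2\rfloor}\binom{n}{2j+1}G_{2n-2j}
\qquad(n\ge1).
\end{equation}

In the following theorems $n$ is any positive integer. The first was
conjectured by Sun and the second by Luschny.

\begin{theorem}\label{thm:L}
The matrix $L_n=\left[\left\lfloor\frac{2j-k}{n}\right\rfloor\right]_{1\le j,k\le n}$
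satisfies $\per(L_n)=2(2^{n+1}-1)B_{n+1}$.
\end{theorem}

\begin{theorem}\label{thm:M}
The matrix $M_{2n}=\left[\left\lfloor\frac{2j-k-1}{2n}\right\rfloor\right]_{1\le j,k\le 2n}$
satisfies $\per(M_{2n})=(-1)^nH_{2n-1}$.
\end{theorem}

The other four were conjectured by Chen. Here $\sgn(x)\in\{1,0,-1\}$ denotes
the sign of $x$.

\begin{theorem}\label{thm:A}
The matrix $A_{2n}=\left[\sgn\left(\tan\pi\frac{i+j}{2n+1}\right)\right]_{1\le i,j\le 2n}$
is invertible, and
$$\per(A_{2n})=\per(A_{2n}^{-1})=(-1)^nE_{2n}.$$
\end{theorem}

\begin{theorem}\label{thm:P}
Put $P_n=\left[\sgn\left(\sin\pi\frac{i+j}{n+1}\right)\right]_{1\le i,j\le n}$.
The matrix $P_{2n}$ is invertible, and
$$\per(P_{2n})=\per(P_{2n}^{-1})=(-1)^nE_{2n}.$$
\end{theorem}

\begin{theorem}\label{thm:Q}
The matrix $Q_n=\left[\sgn\left(\sin\pi\frac{i+2j}{n+1}\right)\right]_{1\le i,j\le n}$
satisfies $\per(Q_n)=(-1)^nE_n$.
\end{theorem}

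\begin{theorem}\label{thm:R}
The matrix $R_n=\left[\sgn\left(\cos\pi\frac{i+j}{n+1}\right)\right]_{1\le i,j\le n}$
satisfies
$$\per(R_{2m})=\sum_{k=0}^m\binom mkE_{2k}\quad\text{and}\quad
\per(R_{2m+1})=-\sum_{k=0}^m\binom mkE_{2k+1}.$$
\end{theorem}

In \cite{FLS}, each permanent is converted into a count of combinatorial
objects, and a known enumeration is then quoted. For Theorem~\ref{thm:L} this
is Kreweras' recurrence \cite{Kre} together with Dumont's theorem \cite{Dum}.
One can bypass the former, as indicated in \cite[Section~2.2]{FLS}, but the
evaluation still rests on Dumont's theorem, whose proof relies in turn on
Gandhi's conjecture \cite{Gan}, proved by Carlitz \cite{Car} and by Riordan
and Stein \cite{RS}. Theorem~\ref{thm:M} is deduced from the enumeration of
Dellac configurations \cite{Fei}, and Theorems~\ref{thm:A}--\ref{thm:Q} from
the signed excedance counts of Euler and Roselle. Theorem~\ref{thm:R} takes a
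variant of the excedance statistic, the Foata--Strehl action, a further
bijection, and two bivariate generating functions of Foata and Han \cite{FH}.

We need none of these results. We write each permanent as the value of a
linear functional at a product of linear polynomials, and verify the formula
by expanding along a row. Treating a sequence as a linear functional is the
classical umbral method of Blissard and Rota; see Gessel \cite{Ges}, who
applies it to Bernoulli, Genocchi and Euler numbers. The closest antecedents
of our two formulas are described in Remarks~\ref{rem:gandhi}
and~\ref{rem:rook}. No cited result is used in any proof.

We write $\per(v_1,\ldots,v_n)$ for the permanent with rows $v_1,\ldots,v_n$;
it is symmetric and multilinear in them. Suppose that $v_1$ vanishes outside
the first $b$ coordinates, where $b\ge1$, and that each of $v_2,\ldots,v_n$ is
constant on these coordinates. Then the first $b$ minors along the row $v_1$
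coincide, so
\begin{equation}\label{eq:expand}
\per(v_1,v_2,\ldots,v_n)
=(\text{sum of the entries of }v_1)\cdot\per(v_2',\ldots,v_n'),
\end{equation}
where $v'$ is $v$ with its first coordinate deleted. The all-ones row is
denoted by $\one$. The length of a row is always the order of the matrix in
which it appears.

Section~\ref{sec:floor} contains the proofs of Theorems~\ref{thm:L}
and~\ref{thm:M}. In Section~\ref{sec:sign} we evaluate a family of sign
permanents and deduce Theorems~\ref{thm:A}--\ref{thm:Q}. The same evaluation
gives Theorem~\ref{thm:R} in Section~\ref{sec:cos}, and we end with a
question.

\section{Proofs of Theorems \ref{thm:L}--\ref{thm:M} and related remarks}
\label{sec:floor}

\subsection{The Genocchi functional}
Let $\cG$ be the linear functional on $\mathbb{Q}[t]$ with $\cG(t^n)=G_n$.
Applied coefficientwise in $x$, it gives $\cG(e^{xt})=2x/(e^x+1)$, and hence
$\cG(e^{x(t+1)}+e^{xt})=2x$. Comparing coefficients, we get
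\begin{equation}\label{eq:G}
\cG\bigl(p(t+1)+p(t)\bigr)=2p'(0)\qquad\text{for every polynomial }p.
\end{equation}
Put $(t)_k=t(t+1)\cdots(t+k-1)$, with $(t)_0=1$, and
$$\psi_{k,r}=(t)_k\,(-t)_r.$$

\begin{lemma}\label{lem:base}
If $k\ge1$ and $r\in\{k-1,k\}$, then $\cG(\psi_{k,r})=(k-1)!\,r!$.
\end{lemma}

\begin{proof}
Take $p(t)=(t)_k(1-t)_k$. Then $t\,p(t)=(t-k)\psi_{k,k}$ and
$t\,p(t+1)=(t+k)\psi_{k,k}$, so $p(t+1)+p(t)=2\psi_{k,k}$. By \eqref{eq:G},
$$\cG(\psi_{k,k})=p'(0)=(k-1)!\,k!.$$
Next, $\psi_{k+1,k}=(t+k)\psi_{k,k}$, and $t\psi_{k,k}$ is an odd polynomial
divisible by $t^3$. So \eqref{eq:basic} gives
$\cG(\psi_{k+1,k})=k\,\cG(\psi_{k,k})=k!\,k!$. The remaining case is
$\cG(\psi_{1,0})=G_1=1$.
\end{proof}

Let $\chi_b$ be the row whose first $b$ entries are $1$ and whose other
entries are $0$. For $m\ge0$, $k\ge1$ and $r\in\{k-1,k\}$, let $a_m(k,r)$ be
the permanent of order $2m+r$ whose rows are the $m$ pairs
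$$\chi_k,\ \chi_{r+1}-\one;\qquad \chi_{k+2},\ \chi_{r+3}-\one;\qquad\ldots;
\qquad\chi_{k+2m-2},\ \chi_{r+2m-1}-\one,$$
followed by $r$ copies of $\one$.

\begin{proposition}\label{prop:floor}
With $w=t(t+k-r)$, we have $(k-1)!\,a_m(k,r)=\cG(w^m\psi_{k,r})$.
\end{proposition}

\begin{proof}
We use induction on $m$. Since $a_0(k,r)=r!$, the case $m=0$ is
Lemma~\ref{lem:base}.

Let $m\ge1$. As $k\le r+1$, we may apply \eqref{eq:expand} to the first row.
This produces the factor $k$ and lowers all the remaining subscripts by $1$:
$$a_m(k,r)=k\,\per(\chi_r-\one,\ \chi_{k+1},\ \chi_{r+2}-\one,\ \ldots).$$
Split the new first row into $\chi_r$ and $-\one$. The part $\chi_r$
contributes $r\,a_{m-1}(k,r)$, by \eqref{eq:expand} if $r\ge1$ and trivially
if $r=0$. The part $-\one$ contributes $-a_{m-1}(k+1,r+1)$. Thus
\begin{equation}\label{eq:rec}
a_m(k,r)=kr\,a_{m-1}(k,r)-k\,a_{m-1}(k+1,r+1).
\end{equation}
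The pairs $(k,r)$ and $(k+1,r+1)$ have the same $w$, and
$$\psi_{k+1,r+1}=(t+k)(r-t)\psi_{k,r}=(kr-w)\psi_{k,r}.$$
Hence \eqref{eq:rec} and the induction hypothesis give
$$(k-1)!\,a_m(k,r)=\cG\bigl(w^{m-1}(kr\,\psi_{k,r}-\psi_{k+1,r+1})\bigr)
=\cG(w^m\psi_{k,r}).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}
Row $j$ of $L_n$ is $\chi_{2j}-\one$ if $2j\le n$, and $\chi_{2j-n}$ if
$2j>n$. When $n$ is even, row $n/2$ vanishes, and so does $B_{n+1}$ by
\eqref{eq:basic}. When $n=2m+1$, the rows are, in some order,
$$\chi_1,\ \chi_2-\one,\ \chi_3,\ \chi_4-\one,\ \ldots,\ \chi_{2m-1},\
\chi_{2m}-\one,\ \one.$$
Since $\psi_{1,1}=-t^2$, Proposition~\ref{prop:floor} and \eqref{eq:basic}
yield
$$\per(L_n)=a_m(1,1)=-\cG(t^{2m+2})=-G_{n+1}=2(2^{n+1}-1)B_{n+1}.$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:M}}
Row $j$ of $M_{2n}$ is $\chi_{2j-1}-\one$ if $j\le n$, and $\chi_{2j-1-2n}$
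if $j>n$. Since $\psi_{1,0}=t$, Proposition~\ref{prop:floor} yields
$$\per(M_{2n})=a_n(1,0)=\cG\bigl(t^{n+1}(t+1)^n\bigr)
=\sum_{i=0}^n\binom niG_{2n+1-i}.$$
The terms with $i$ even vanish by \eqref{eq:basic}, and the others add up to
$(-1)^nH_{2n-1}$ by \eqref{eq:H}. \qed

\subsection{Relation to Gandhi's recurrence and Kreweras' triangle}
Nothing in this subsection is needed for the six theorems.

\begin{remark}\label{rem:gandhi}
By \eqref{eq:rec}, the numbers $g_m(k)=a_m(k,k)/(k-1)!$ satisfy
$$g_m(k)=k^2\bigl(g_{m-1}(k)-g_{m-1}(k+1)\bigr),$$
which is Gandhi's recurrence \cite{Gan} up to sign. The $\psi_{k,k}$ are, up
to sign, central factorial polynomials, whose connection with the Genocchi
numbers is classical \cite{RS}. For related formulas, including ones for the
median numbers, see Barsky and Dumont \cite{BD} and Cigler \cite{Cig}. Lin
and Yan \cite[Section~4]{LY} reach Dumont's theorem by inclusion--exclusion,
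starting from a known alternating sum for the Genocchi numbers. The saving in
our proof is that \eqref{eq:rec} is read directly from the matrix and is
solved by \eqref{eq:G}, for both kinds of Genocchi numbers at once.
\end{remark}

\begin{remark}
Theorem~\ref{thm:L} is refined in \cite[Theorem~2.3]{FLS} as follows. For
$m\ge1$, remove from $L_{2m+1}$ the rows $\chi_1$ and $\chi_{2m}-\one$ and the
two outer columns, and drop the signs. The resulting matrix has permanent
$(-1)^m\per(L_{2m+1})$. Its $k$-th permanental minor along the row $\one$ is
the Kreweras number $K_{2m-1,k}$. This number counts the permutations of
$[2m+1]$ that start with $k+1$ and in which a nonfinal letter exceeds its
successor exactly when it is even.

As observed in \cite[Remark~2.8]{FLS}, this is an instance of Foata's
fundamental transformation; we include the argument. The other rows of the
matrix are $\one-\chi_s$ for odd $s$ and $\chi_s$ for even $s$, where
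$s\in[2m-2]$. So the minor counts the bijections
$\pi\colon[2m-2]\to[2m-1]\setminus\{k\}$ with $\pi(s)>s$ exactly for odd $s$.
Setting $\rho(1)=k+1$, $\rho(2)=1$ and $\rho(s+2)=\pi(s)+1$ identifies them
with the $\rho\in\fS_{2m}$ such that $\rho(1)=k+1$ and $\rho(i)<i$ exactly for
even $i$. Now list the cycles of a permutation $\rho\in\fS_{2m}$ by increasing
minima, each with its minimum last, and append $2m+1$. Every permutation of
$[2m+1]$ ending in $2m+1$ arises exactly once, as one sees by cutting after
the right-to-left minima. The word starts with $\rho(1)$, and a letter
$i\le2m$ exceeds its successor exactly when $\rho(i)<i$. Since the
permutations counted by $K_{2m-1,k}$ must end in $2m+1$, the refinement
follows. Summing over $k$, we obtain Dumont's theorem
$\sum_kK_{2m-1,k}=(-1)^{m+1}G_{2m+2}$ as a consequence of
Theorem~\ref{thm:L}.
\end{remark}

\section{Proofs of Theorems \ref{thm:A}--\ref{thm:Q}}\label{sec:sign}

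\subsection{A product formula for sign permanents}
Let $\cE$ be the linear functional on $\mathbb{Q}[t]$ determined by
$\cE(e^{xt})=\sech x$. From $\cE(e^{x(t+1)}+e^{x(t-1)})=2$ we get
\begin{equation}\label{eq:E}
\cE\bigl(p(t+1)+p(t-1)\bigr)=2p(0)\qquad\text{for every polynomial }p.
\end{equation}
Since $\sech x=\sec(\mathrm{i}x)$ and
$e^x\sech x=1+\tanh x=1-\mathrm{i}\tan(\mathrm{i}x)$, we also have
\begin{equation}\label{eq:moments}
\cE(t^{2k})=(-1)^kE_{2k},\qquad
\cE\bigl((t+1)^{2k+1}\bigr)=(-1)^kE_{2k+1}.
\end{equation}

Let $\sigma_c$ be the row whose $j$-th entry is $\sgn(c-j)$. In length $n$ we
have $\sigma_{n+1/2}=\sigma_{n+1}=\one$. Call a sequence $c=(c_1,\ldots,c_n)$
in $\half\mathbb{Z}$ \emph{admissible} if
$\half\le c_1\le\cdots\le c_n\le n+\half$ and no integer occurs in it twice.

\begin{proposition}\label{prop:sign}
For every admissible sequence $c$,
\begin{equation}\label{eq:product}
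\per(\sigma_{c_1},\ldots,\sigma_{c_n})
=\cE\Bigl(\prod_{i=1}^n(t+2c_i-2i)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Denote the left side by $F(c)$ and the right side by $f(c)$. We use induction
on $n$; both sides are $1$ for $n=0$. For $n\ge1$, put
$$c^+=(c_2,\ldots,c_n,n+\half),\qquad q(t)=\prod_{i=2}^n(t+2c_i-2i).$$
The sequence $c^+$ is again admissible.

The row $\sigma_{c_1}+\one$ vanishes outside the first $\lfloor c_1\rfloor$
coordinates, and its entries add up to $2c_1-1$. The other rows equal $1$ on
these coordinates, because $c_i>\lfloor c_1\rfloor$ for $i\ge2$. If
$c_1>\half$, then $(c_2-1,\ldots,c_n-1)$ is admissible, so \eqref{eq:expand}
and the induction hypothesis give
$$F(c)+F(c^+)=\per(\sigma_{c_1}+\one,\sigma_{c_2},\ldots,\sigma_{c_n})
=(2c_1-1)\,\cE(q).$$
This also holds for $c_1=\half$, when $\sigma_{c_1}+\one=0$.

On the other hand, \eqref{eq:E} with $p(t)=t\,q(t+1)$ shows that $\cE$
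annihilates $(t+1)q(t+2)+(t-1)q(t)$. Therefore
$$f(c)+f(c^+)=\cE\bigl((t+2c_1-2)q(t)+(t+1)q(t+2)\bigr)=(2c_1-1)\,\cE(q).$$
Thus $F-f$ changes sign under $c\mapsto c^+$. After $n$ steps this map
reaches its fixed point $(n+\half,\ldots,n+\half)$, where $F-f$ must vanish.
Hence $F(c)=f(c)$.
\end{proof}

\begin{remark}\label{rem:rook}
When $c_i=b_i+\half$ with all $b_i$ integers, \eqref{eq:product} is a
specialization, at $z=-1$, of the known formula
$$\sum_{\pi\in\fS_n}z^{|\{i\,:\,\pi(i)>b_i\}|}
=(1-z)^{n+1}\sum_{k\ge0}z^k\prod_{i=1}^n(k+b_i-i+1)$$
for the hit numbers of a Ferrers board. That formula is a form of the
factorization theorem of Goldman, Joichi and White \cite{GJW}, which suggested
Proposition~\ref{prop:sign}. The direct proof above also covers the rows that
contain a zero.
\end{remark}

\subsection{Proof of Theorem \ref{thm:P}}
Row $i$ of $P=P_{2n}$ is $\sigma_{2n+1-i}$. So \eqref{eq:product} with
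$c_i=i$ and \eqref{eq:moments} give
$$\per(P)=\cE(t^{2n})=(-1)^nE_{2n}.$$

For the inverse we use the sign pattern noticed in \cite[Section~3.1]{FLS}.
Let $D$ be the diagonal matrix with entries $(-1)^j$, $j\in[2n]$. The matrix
$PDP$ is symmetric. For $a\le b$, its entry in position $(2n+1-a,2n+1-b)$ is
$$\sum_{j=1}^{2n}(-1)^j\sgn(a-j)\sgn(b-j).$$
Subtracting $\sum_{j=1}^{2n}(-1)^j=0$, we see that this equals
$-(-1)^a=(-1)^{2n+1-a}$ if $a=b$, and
$-\sum_{j=a}^{b-1}\bigl((-1)^j+(-1)^{j+1}\bigr)=0$ if $a<b$. So $PDP=D$, that
is, $P^{-1}=DPD$. It follows that $\per(P^{-1})=\per(P)$. \qed

\subsection{Proof of Theorem \ref{thm:Q}}
We work with the transpose of $Q_n$. Its row $j$ is $\sigma_{n+1-2j}$ if
$2j\le n$, and $-\sigma_{2n+2-2j}$ if $2j>n$. For $n=2m$ these rows are
$\sigma_1,\ldots,\sigma_{2m}$, with $m$ of them negated, so
$$\per(Q_{2m})=(-1)^m\cE(t^{2m})=E_{2m}.$$

For $n=2m+1$ they are
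$\sigma_2,\sigma_2,\sigma_4,\sigma_4,\ldots,\sigma_{2m},\sigma_{2m},\one$,
with $m+1$ of them negated. As in \cite[Lemma~3.7]{FLS}, we may replace each
pair $\sigma_c,\sigma_c$ by $\sigma_{c-1/2},\sigma_{c+1/2}$. Indeed,
$\sigma_{c\pm1/2}=\sigma_c\pm e_c$, where $e_c$ is the $c$-th unit row, and a
permanent with two rows $e_c$ is zero. Now \eqref{eq:product} applies with
$c_i=i+\half$, and
$$\per(Q_{2m+1})=(-1)^{m+1}\cE\bigl((t+1)^{2m+1}\bigr)=-E_{2m+1}.$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:A}}
For $i\in[2n]$ write $2i=\tau(i)+(2n+1)\varepsilon_i$ with $\tau(i)\in[2n]$
and $\varepsilon_i\in\{0,1\}$. Then $\tau$ is a permutation of $[2n]$. Since
$\tan\theta$ and $\sin2\theta$ have the same sign wherever the former is
defined,
$$\sgn\Bigl(\tan\pi\frac{i+j}{2n+1}\Bigr)
=(-1)^{\varepsilon_i+\varepsilon_j}
\sgn\Bigl(\sin\pi\frac{\tau(i)+\tau(j)}{2n+1}\Bigr).$$
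In other words, $A_{2n}=VP_{2n}V^{T}$ for a signed permutation matrix $V$, and
so $A_{2n}^{-1}=VP_{2n}^{-1}V^{T}$. The map $X\mapsto VXV^{T}$ permutes rows
and columns and negates equally many of each, so it preserves the permanent.
The result now follows from Theorem~\ref{thm:P}. \qed

\section{Proof of Theorem \ref{thm:R}}\label{sec:cos}

Put $h=(n+1)/2$. For $0<s<4h$, the number $\cos\frac{\pi s}{n+1}$ is negative
when $h<s<3h$, zero when $s\in\{h,3h\}$, and positive otherwise. Hence row $i$
of $R_n$ is $\sigma_{h-i}$ if $i<h$, and $-\sigma_{3h-i}$ if $i\ge h$.

If $n=2m$, then $m$ rows carry a minus sign. In increasing order the
subscripts are $c_i=i-\half$ for $i\le m$ and $c_i=i+\half$ for $i>m$. By
\eqref{eq:product} and \eqref{eq:moments},
$$\per(R_{2m})=(-1)^m\cE\bigl((t-1)^m(t+1)^m\bigr)
=\cE\bigl((1-t^2)^m\bigr)=\sum_{k=0}^m\binom mkE_{2k}.$$

If $n=2m+1$, then $m+1$ rows carry a minus sign. Writing $\sigma_{n+1/2}$ for
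$\sigma_{n+1}$, we have $c_i=i$ for $i\le m$, $c_i=i+1$ for $m<i\le2m$, and
$c_n=n+\half$. In the same way,
\begin{align*}
\per(R_{2m+1})&=(-1)^{m+1}\cE\bigl(t^m(t+2)^m(t+1)\bigr)\\
&=-\cE\Bigl((t+1)\bigl(1-(t+1)^2\bigr)^m\Bigr)
=-\sum_{k=0}^m\binom mkE_{2k+1}.
\end{align*}
This completes the proof. \qed

\section{Concluding remarks}

We have been concerned with the permanent evaluations of \cite{FLS}. The
further results of that paper, on Bala's continued fraction and on
$\gamma$-positivity, are not treated here.

Our two formulas are related. Since $\cE(e^{x(t-1)})=2/(e^{2x}+1)$, we have
$\cE((t-1)^n)=2^nG_{n+1}/(n+1)$. So Theorem~\ref{thm:L} and
\eqref{eq:product} with $c_i=i-\half$ give
$$2^n\per(L_n)=-(n+1)\per\bigl[\sgn(i-j-\half)\bigr]_{1\le i,j\le n}.$$
Can this identity be proved by operations on the two matrices, without
evaluating either side?

\begin{thebibliography}{99}

\bibitem{BD} D. Barsky (joint work with D. Dumont), Congruences pour les
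nombres de Genocchi de 2e esp\`ece, Groupe d'\'etude d'analyse
ultram\'etrique, 7e--8e ann\'ees (1979--1981), Expos\'e no.~34.

\bibitem{Car} L. Carlitz, A conjecture concerning Genocchi numbers,
K. Norske Vidensk. Selsk. Skr. (1971), no.~9, 1--4.

\bibitem{Cig} J. Cigler, Fibonacci polynomials, generalized Stirling numbers,
and Bernoulli, Genocchi and tangent numbers, arXiv:1103.2610.

\bibitem{Dum} D. Dumont, Interpr\'etations combinatoires des nombres de
Genocchi, Duke Math. J. 41 (1974), 305--318.

\bibitem{Fei} E. Feigin, Degenerate flag varieties and the median Genocchi
numbers, Math. Res. Lett. 18 (2011), 1163--1178.

\bibitem{FH} D. Foata and G.-N. Han, Finite difference calculus for
alternating permutations, J. Difference Equ. Appl. 19 (2013), 1952--1966.

\bibitem{FLS} S. Fu, Z. Lin and Z.-W. Sun, Permanent identities, combinatorial
sequences, and permutation statistics, arXiv:2109.11506.

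\bibitem{Gan} J. M. Gandhi, A conjectured representation of Genocchi numbers,
Amer. Math. Monthly 77 (1970), 505--506.

\bibitem{Ges} I. M. Gessel, Applications of the classical umbral calculus,
Algebra Universalis 49 (2003), 397--434.

\bibitem{GJW} J. R. Goldman, J. T. Joichi and D. E. White, Rook theory. I.
Rook equivalence of Ferrers boards, Proc. Amer. Math. Soc. 52 (1975),
485--492.

\bibitem{Kre} G. Kreweras, Sur les permutations compt\'ees par les nombres de
Genocchi de 1-i\`ere et 2-i\`eme esp\`ece, European J. Combin. 18 (1997),
49--58.

\bibitem{LY} Z. Lin and S. H. F. Yan, Cycles on a multiset with only even-odd
drops, arXiv:2108.03790.

\bibitem{RS} J. Riordan and P. R. Stein, Proof of a conjecture on Genocchi
numbers, Discrete Math. 5 (1973), 381--388.

\bibitem{Sun} Z.-W. Sun, Arithmetic properties of some permanents,
arXiv:2108.07723.

\end{thebibliography}

\end{document}
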